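\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}^{d-1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cQ{{\mathcal Q}}
\def\cU{{\mathcal U}}
\def\ND{\operatorname{ND}}
\def\conv{\operatorname{conv}}
\def\dist{\operatorname{dist}}

\title{A complete description of the nonexpansive half-spaces of $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 37B10, 37B51}
\keywords{expansivity, nondeterministic vectors, Toeplitz subshifts, subshifts of finite type}

\begin{document}

\begin{abstract}
We determine, in every dimension, which families of half-spaces are the nonexpansive half-spaces of an action of $\Z^d$ on an infinite compact metric space. Donoso, Maass and Petite proved that their outer unit normals form a closed set whose convex hull contains the origin, and asked whether this is the only restriction. We show that every such set occurs, even for a minimal and uniquely ergodic Toeplitz subshift. It occurs for a subshift of finite type exactly when it is effectively closed. As a consequence, we solve the realization problem of Boyle and Lind for nonexpansive hyperplanes in all dimensions, and we answer a question of Hochman.
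\end{abstract}

\maketitle

\section{Introduction}

By a theorem of S. Schwartzman \cite{Sch}, an infinite compact metric space carries no positively expansive homeomorphism. In other words, neither half-line of $\Z$ is enough to tell apart the points of an infinite system. For actions of $\Z^d$, $d\ge2$, the half-lines are replaced by the half-spaces
\[H_v=\{p\in\R^d:\langle p,v\rangle<0\},\qquad v\in\Sph .\]
Let $(X,T,\Z^d)$ be a topological dynamical system, that is, an action by homeomorphisms of a compact metric space. The half-space $H_v$ is {\em nonexpansive}, and the vector $v$ is {\em nondeterministic}, if for each $\epsilon>0$ there are points $x\ne y$ with $\dist(T_px,T_py)\le\epsilon$ for all $p\in H_v\cap\Z^d$. We write $\ND(X)$ for the set of nondeterministic vectors.

M. Boyle and D. Lind \cite{BL} proved that $\ND(X)\neq\emptyset$ when $X$ is infinite. S. Donoso, A. Maass and S. Petite unified this with Schwartzman's theorem as follows.

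\begin{theo}[{\cite[Lemma 5.2 and Corollary 5.6]{DMP}}]\label{thm:DMP}
For any infinite topological dynamical system $(X,T,\Z^d)$, the set $\ND(X)$ is closed and its convex hull contains the origin.
\end{theo}

They asked whether every set with these two properties occurs, and raised the same question for minimal systems and for subshifts of finite type \cite[Question 5.7 and the discussion after it]{DMP}. They pointed out that the answer was unknown even for the set $\{e_1,-e_1,e_2\}$ in the plane.

The earlier general realization theorems concern the plane and ignore orientation. A hyperplane $v^\perp$ is nonexpansive in the sense of \cite{BL} when at least one of $v$ and $-v$ is nondeterministic. For $d=2$, Boyle and Lind realized every closed set of at least two lines as the set of nonexpansive lines, and M. Hochman \cite{H} realized every single line. These constructions use unions of subsystems, and Hochman asked whether transitive or minimal examples exist \cite[Problem 1.2]{H}. Still for $d=2$, P. Guillon and C. Zinoviadis showed that subshifts of finite type give exactly the effectively closed sets of lines \cite[Theorem 5]{Z}. In arbitrary dimension, the nonexpansive half-spaces of algebraic actions are described in \cite{ELMW}. More recently, restrictions in the spirit of Theorem \ref{thm:DMP} were obtained for some nonabelian groups \cite{BDP}.

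Our main result turns Theorem \ref{thm:DMP} into a characterization.

\begin{theo}\label{thm:main}
Let $d\ge2$ and $N\subseteq\Sph$. The following are equivalent.
\begin{enumerate}
\item $N=\ND(X)$ for some infinite topological dynamical system $(X,T,\Z^d)$.
\item $N$ is closed and $0\in\conv(N)$.
\item $N=\ND(X)$ for some regular Toeplitz subshift $X$ on which $\Z^d$ acts freely.
\end{enumerate}
\end{theo}

Regular Toeplitz subshifts are minimal and uniquely ergodic. Taking $N$ symmetric, we therefore extend the theorem of Boyle, Lind and Hochman to all dimensions, and we answer Hochman's question.

\begin{cor}\label{cor:BL}
Every nonempty closed set of linear hyperplanes of $\R^d$ is the set of nonexpansive hyperplanes of a minimal and uniquely ergodic $\Z^d$-subshift.
\end{cor}

For subshifts of finite type exactly one more restriction appears. A set $N\subseteq\Sph$ is {\em effectively closed} if some algorithm enumerates open balls of $\R^d$, with rational centers and radii, whose union meets $\Sph$ precisely in $\Sph\setminus N$.

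\begin{theo}\label{thm:SFT}
Let $d\ge2$. A set $N\subseteq\Sph$ equals $\ND(X)$ for some infinite $\Z^d$-subshift of finite type $X$ if and only if $N$ is effectively closed and $0\in\conv(N)$.
\end{theo}

Both theorems come from a simulation result that we call the Swiss cheese theorem (Theorem \ref{thm:cheese}). It encodes a subshift with complicated prediction rules into a subshift with much simpler ones, valid in almost the same directions. Each bit of the first subshift is spread over a large ball. So many balls overlap that we must pierce them with holes, until few bits are left at each site. The outer normals of the holes become nondeterministic vectors, so they have to lie close to $N$. The condition $0\in\conv(N)$ is just what is needed for bounded holes with such normals to exist.

The general scheme, an infinite tower of systems each of which simulates the next one, is not new. It goes back to P. G\'acs \cite{G}. Hochman \cite{H} applied it to nonexpansive directions, with the simulated program stored in the configuration, as it is here. For Theorem \ref{thm:SFT} we use the fixed-point method of B. Durand, A. Romashchenko and A. Shen \cite{DRS}, as in \cite{Z}. Our contribution is the geometry of the simulation. It replaces the reversible one-dimensional cellular automata of \cite{H,Z}, and it lets us work in any dimension and treat $v$ and $-v$ differently.

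\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects elementary facts on half-spaces and fixes a model of computation. The Swiss cheese theorem is stated and proved in Section \ref{sec:cheese}. We iterate it in Section \ref{sec:toeplitz} to obtain Theorem \ref{thm:main} and Corollary \ref{cor:BL}. Section \ref{sec:SFT} contains the proof of Theorem \ref{thm:SFT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics on nondeterministic vectors}
From now on $d\ge2$ is fixed. We write $|\cdot|$ for the Euclidean norm, $B(z,R)$ for the closed ball and $\hat u=u/|u|$. Points of $\Z^d$ are called {\em sites}. Two configurations agree on a subset of $\R^d$ if they agree at all its sites. The shift is given by $(\sigma^px)_q=x_{p+q}$. A {\em regular Toeplitz subshift} is a minimal subshift with a factor map onto an odometer such that Haar almost every fiber is a single point (see \cite{C} for background).

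For a subshift $X$, we have $v\in\ND(X)$ if and only if two different configurations of $X$ agree on some translate of $H_v$. A finite set $F\subseteq\Z^d$ {\em codes the origin} if any two configurations of $X$ that agree on $F$ agree at $0$. The following fact is standard (compare \cite{BL,ELMW}).

\begin{lem}\label{lem:code}
Let $X$ be a subshift. Then $v\notin\ND(X)$ if and only if some finite subset of $H_v\cap\Z^d$ codes the origin.
\end{lem}

\begin{proof}
If there is no such set, compactness gives two configurations that agree on $H_v$ and differ at $0$. If $F$ is such a set, take $\eta>0$ with $\langle f,v\rangle\le-\eta$ for all $f\in F$. Agreement on $\{\langle\cdot,v\rangle<t\}$ then implies agreement on $\{\langle\cdot,v\rangle<t+\eta\}$, and hence everywhere.
\end{proof}

The shapes of our holes are described by the following objects.

\begin{defi}
A frame is a tuple $\ell=(\ell_0,\dots,\ell_d)$ of vectors of $\Z^d$ that span $\R^d$ and have sum zero. Its directions are $\hat\ell_0,\dots,\hat\ell_d$ and its size is $\max_i|\ell_i|$.
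\end{defi}

The next lemma is the only place where the convexity hypothesis is used.

\begin{lem}\label{lem:frame}
Let $N\subseteq\Sph$ satisfy $0\in\conv(N)$, and let $v\in N$ and $\epsilon>0$. There is a frame whose directions are at distance less than $\epsilon$ from $N$ and such that $|\hat\ell_1-v|<\epsilon$.
\end{lem}

\begin{proof}
Let $U$ be the open cone $\{u\ne0:\dist(\hat u,N)<\epsilon\}$. Write $0$ as a convex combination $\sum\lambda_iv_i$ of points of $N$. For small $\eta>0$ the vectors $v_i-\eta v$ lie in $U$, and $\sum\lambda_i(v_i-\eta v)=-\eta v$. By Carath\'eodory's theorem for cones, $-v$ is a sum of at most $d$ vectors of $U$. After splitting one of them into equal parts, it is a sum of exactly $d$. Hence the open set
\[\{(\ell_1,\dots,\ell_d)\in U^d:\ -(\ell_1+\dots+\ell_d)\in U,\ |\hat\ell_1-v|<\epsilon\}\]
is nonempty. Choose a linearly independent rational tuple in it, clear denominators, and set $\ell_0=-(\ell_1+\dots+\ell_d)$.
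\end{proof}

For $N=\{e_1,-e_1,e_2\}$ and $v=e_2$ one can take $\ell_0=(m,-1)$, $\ell_1=(0,2)$ and $\ell_2=(-m,-1)$ with $m$ large. These are the outer normals of a thin triangle.

\subsection{Levels and programs}
For a large integer $k$, called the {\em level}, put
\[n_k=2^{2^k},\qquad A_k=\{0,1\}^{n_k},\qquad r_k=4^k,\qquad\rho_k=r_{k+1}^2 .\]
The {\em window} of level $k$ in the direction $w\in\Sph$ is
\[F_k(w)=\{f\in\Z^d:|f|\le r_k,\ \langle f,w\rangle\le-1\}.\]

\begin{lem}\label{lem:step}
Let $k$ be large and let $u,w\in\Sph$ satisfy $|u-w|\ge2^{-k}$. Then there is $f\in F_k(w)$ with $\langle f,u\rangle\ge1$. In particular, all windows are nonempty.
\end{lem}

\begin{proof}
The point $x=\frac{r_k}2\frac{u-w}{|u-w|}$ satisfies $\langle x,u\rangle=-\langle x,w\rangle=r_k|u-w|/4\ge2^{k-2}$. Let $f$ be a site nearest to $x$.
\end{proof}

We fix finite sets $\cQ_k\subseteq\Sph$ of vectors with rational coordinates, computable from $k$ in time $2^{O(k)}$, such that each point of $\Sph$ is within $1/(10\rho_k)$ of $\cQ_k$. For example, take the images of a fine rational grid of $[-1,1]^{d-1}$ under the inverse stereographic projections from the two poles.

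By an {\em algorithm} we mean a multitape Turing machine. We fix a universal Turing machine $\cU$ with one tape, whose cells are numbered $0,1,2,\dots$. Its input and its output are words over $\{0,1,\#\}$ written from cell $1$ on. The head starts and halts on cell $0$, and nothing changes after halting. Recording the state in the scanned cell, we describe one step of $\cU$ by a map $\phi\colon\Gamma^3\to\Gamma$, where $\Gamma\supseteq\{0,1,\#\}$ is finite and has a separate blank symbol. As usual, $\cU$ can be chosen with polynomial overhead. That is, there is an integer $c\ge1$ such that each algorithm $\cA$ has a binary code $[\cA]$ with this property: if $\cA$ halts on $z$ within $t\ge|z|$ steps, then $\cU$ halts on $[\cA]z$ within $O_\cA(t^c)$ steps, with the same output.

A {\em program of level $k$} is a binary word of length $n_k$. For $x\in A_k^{\Z^d}$, the {\em $w$-view} of $x$ at a site $p$ is the concatenation of the words $x_{p+f}$, $f\in B(0,r_k)\cap\Z^d$, in lexicographic order of $f$, where $x_{p+f}$ is replaced by $\#^{n_k}$ when $f\notin F_k(w)$.

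\begin{defi}
Let $W\subseteq\Sph$ and let $\pi$ be a program of level $k$. A configuration $x\in A_k^{\Z^d}$ is $(W,\pi)$-correct at $p$ if the following holds for every $w\in W$. When $\cU$ is started on $\pi$ followed by the $w$-view of $x$ at $p$, its cells $1,\dots,n_k$ spell $x_p$ after $n_k^{3c}$ steps.
\end{defi}

The configurations that are $(W,\pi)$-correct everywhere form a subshift of finite type. By Lemma \ref{lem:code}, it has no nondeterministic vector in $W$.

\section{Swiss cheese theorem}\label{sec:cheese}

In this section we show that one program of level $k$ can simulate all programs of level $k+1$. Set $K=3d+1$. Given $V\subseteq\Z^d$, we call a subset of $\R^d$ {\em void} if all its sites belong to $V$.

\begin{theo}[Swiss cheese theorem]\label{thm:cheese}
The following holds for all large enough $k$. Let $\ell$ be a frame of size at most $k$, and let $G\subseteq\cQ_k$ and $W\subseteq\Sph$ satisfy
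\begin{equation}\label{eq:hyp}
\min_i|w-\hat\ell_i|\ge2^{-k}\quad\text{and}\quad\cQ_k\cap B(w,2^{1-k})\subseteq G\qquad\text{for all }w\in W.
\end{equation}
Then there are a power $M\ge n_k$ of $K$, an $M\Z^d$-invariant set $V\subseteq\Z^d$ and a program $\pi'$ of level $k$ such that, for every program $\pi$ of level $k+1$, there is a map $E\colon A_{k+1}^{\Z^d}\to A_k^{\Z^d}$ with the following properties.
\begin{enumerate}
\item[(E1)] $E\circ\sigma^q=\sigma^{Mq}\circ E$ for all $q\in\Z^d$, and the symbol $E(y)_p$ determines $p$ modulo $M\Z^d$.
\item[(E2)] $E(y)_p$ is determined by the restriction of $y$ to $B(p/M,2\rho_k)$, and $y_q$ is determined by the restriction of $E(y)$ to $B(Mq,2\rho_kM)$.
\item[(E3)] For $p\in V$, the symbol $E(y)_p$ does not depend on $y$. The ball $B(p,n_k)$ is void for a proportion at least $K^{-d}/2$ of the sites $p\in[0,M)^d$.
\item[(E4)] There are $z\in\R^d$ and $h\ge n_k$ such that the half-ball $z+(H_{\hat\ell_1}\cap B(0,n_kh))$ is void, while the restriction of $E(y)$ to $B(z,h)$ determines $y_0$.
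\item[(E5)] If $y$ is $(G,\pi)$-correct at all sites of $B(p/M,2\rho_k)$, or if $B(p,r_k)$ is void, then $E(y)$ is $(W,\pi')$-correct at $p$.
\end{enumerate}
\end{theo}

In Section \ref{sec:toeplitz}, (E5) will bound the set of nondeterministic vectors from above, (E4) will bound it from below, and (E3) will give the Toeplitz property.

The idea of the proof is the following. We write each bit of $y_q$ at the sites of a large ball around $Mq$. Inside the ball, the bit is predicted by copying it from the window. This fails only at boundary points whose inner normal is close to the direction of the window. There we recompute the bit from the neighbors of $q$ by running $\pi$. The intermediate results of this computation must be predictable too, so we write them on concentric balls that shrink as the computation proceeds. Finally, we pierce all the balls with holes, leaving intact the places where something is computed.

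Throughout this section $n=n_{k+1}=n_k^2$, $r=r_k$ and $\rho=\rho_k$. Asymptotic notation refers to $k\to\infty$ and is uniform in $\ell$, $G$, $W$ and $\pi$, and inequalities are claimed for large $k$. A quantity is {\em negligible} if it is $n^{o(1)}$. Since $2^{O(k)}=(\log n)^{O(1)}$, exact arithmetic on rational numbers with $2^{O(k)}$ digits takes negligible time. Distances between rational points are compared by squaring. All algorithms in this section are given $k$, $\ell$ and $G$, which take $2^{O(k)}$ bits.

\subsection{Variables and equations}
Put $\Theta=n^{3c}$ and $I=(\Theta+1)^2$. We introduce three kinds of {\em variables}, each with an {\em index} in $\{0,\dots,I-1\}$:
\begin{itemize}
\item {\em program variables} $\mathsf p(s)$, for $1\le s\le n$, of index $s$;
\item {\em data variables} $\mathsf y(q,s)$, for $q\in\Z^d$ and $1\le s\le n$, of index $s$;
\item {\em work variables} $\mathsf a(q,g,i,j)$, for $q\in\Z^d$, $g\in G$ and $0\le i,j\le\Theta$, of index $i(\Theta+1)+j$.
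\end{itemize}
The first two kinds take values in $\{0,1\}$ and stand for the bits of $\pi$ and of $y_q$. The variable $\mathsf a(q,g,i,j)$ takes values in $\Gamma$. It stands for cell $j$ of $\cU$ at time $i$, when $\cU$ is started on $\pi$ followed by the $g$-view of $y$ at $q$. Note that this input is shorter than $\Theta$.

Each work variable has one {\em equation}. For $i\ge1$ it is
\[\mathsf a(q,g,i,j)=\phi\bigl(\mathsf a(q,g,i-1,j-1),\mathsf a(q,g,i-1,j),\mathsf a(q,g,i-1,j+1)\bigr),\]
where cells $-1$ and $\Theta+1$ are read as blank. For $i=0$ it describes the initial tape. So it equates $\mathsf a(q,g,0,j)$ to a constant, to a program variable, or to a data variable $\mathsf y(q+f,s)$ with $f\in F_{k+1}(g)$. Each data variable has one equation for every $g\in G$, namely
\[\mathsf y(q,s)=\mathsf a(q,g,\Theta,s).\]
Program variables have no equation. The variables on the right-hand side of an equation are its {\em arguments}. The equations of a given variable can be listed in negligible time.

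Given $\pi$ and $y\in A_{k+1}^{\Z^d}$, we give every variable the value it stands for. The equations of the work variables then hold. Those of $\mathsf y(q,1),\dots,\mathsf y(q,n)$ hold if and only if $y$ is $(G,\pi)$-correct at $q$.

\subsection{Holes}
For each index, the holes are those of a gasket of Sierpi\'nski type, translated by a vector that depends on the index. The digits of these vectors form a variant of a perfect hash family (see \cite{FK}).

Let $J$ be the least integer with $k^J\ge I$, so that $J=O(\log n/\log k)$. Write each index $t$ in base $k$, with digits $t_1,\dots,t_J$. There are $JK^{dk}$ pairs $(i,\psi)$ with $1\le i\le J$ and $\psi\colon\{0,\dots,k-1\}\to\{0,\dots,K-1\}^d$. Number them lexicographically by the integers $m(i,\psi)\in[2k,b)$, where $b=2k+JK^{dk}$. Define
\[R=K^{2k},\quad S=K^b,\quad L=S^4,\quad D=S^5,\quad M=S^7,\]
\[\tau_t=\sum_{(i,\psi)}K^{m(i,\psi)}\psi(t_i)\in[0,S)^d .\]
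We have $49^k\le b=2^{O(k)}$. Thus all these numbers have $2^{O(k)}$ digits, while $S$ exceeds any fixed power of $n$.

Let $\Lambda x=-(\langle\ell_1,x\rangle,\dots,\langle\ell_d,x\rangle)$. This is an invertible integer matrix, with $\|\Lambda^{-1}\|=k^{O(1)}$ by Cramer's rule. The coordinates of $\Lambda x$ have sum $\langle\ell_0,x\rangle$. For an index $t$, a {\em scale} $\lambda\in\{1,K,K^2,\dots,L\}$ and $a\in\Z^d$, let $\Delta(t,\lambda,a)$ be the set of $x\in\R^d$ for which $\xi=\Lambda x-\tau_t-\lambda a$ satisfies
\[\xi_1,\dots,\xi_d\ge R\qquad\text{and}\qquad\xi_1+\dots+\xi_d\le\lambda-R .\]
When this set is nonempty we call it a {\em $t$-hole}, with {\em base point} $\Lambda^{-1}(\tau_t+\lambda a)$. It has the form $\{x:\langle\ell_i,x\rangle\le c_i\text{ for }0\le i\le d\}$, and it lies within $D/2$ of its base point.

\begin{lem}\label{lem:separated}
Any two $t$-holes are either nested or at distance greater than $2r$.
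\end{lem}

\begin{proof}
Let $\Delta$ and $\Delta'$ be $t$-holes of scales $\lambda\le\lambda'$. Let $\tilde\Delta\supseteq\Delta$ be the open simplex given by $\xi_i>0$ and $\sum\xi_i<\lambda$, and define $\tilde\Delta'$ likewise. On $\tilde\Delta$, neither a coordinate of $\Lambda x-\tau_t$ nor the sum of these coordinates is ever a multiple of $\lambda$. Since $\lambda$ divides $\lambda'$, the hyperplanes spanned by the facets of $\tilde\Delta'$ do not meet $\tilde\Delta$. If one of them separates $\tilde\Delta$ from $\tilde\Delta'$, then $\dist(\Delta,\Delta')\ge R/k>2r$. Otherwise $\tilde\Delta\subseteq\tilde\Delta'$. Then $\Delta\subseteq\Delta'$, because corresponding facets are pushed inward by the same amount.
\end{proof}

\begin{lem}\label{lem:hash}
Given a site $p$ with $|p|\le M^2$, one can compute in negligible time a list containing every index $t$ such that $p$ lies in no $t$-hole.
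\end{lem}

\begin{proof}
The $m$-th digit of $\xi\in\Z^d$ is $\lfloor\xi/K^m\rfloor\bmod K$, taken coordinatewise. Let $\eta(i,\psi)$ be the $m(i,\psi)$-th digit of $\Lambda p$ minus $(2,\dots,2)$, reduced modulo $K$.

Suppose that $\psi(t_i)=\eta(i,\psi)$ for some pair $(i,\psi)$, and put $m=m(i,\psi)$. Whatever the borrows in the subtraction, the $m$-th digit of $\Lambda p-\tau_t$ lies in $\{1,2\}^d$. So the coordinates of $\Lambda p-\tau_t$, reduced modulo $K^{m+1}$, lie in $[K^m,3K^m)$. They are at least $R$, and their sum is at most $3dK^m\le K^{m+1}-R$. Hence $p$ lies in a $t$-hole of scale $K^{m+1}$.

Consequently, if $p$ lies in no $t$-hole, then each $t_i$ belongs to
\[C_i=\{e\in\{0,\dots,k-1\}:\psi(e)\ne\eta(i,\psi)\text{ for all }\psi\}.\]
No $\psi$ maps $C_i$ onto $\{0,\dots,K-1\}^d$, so $C_i$ has fewer than $K^d$ elements. The sets $C_i$ are computed in time $2^{O(k)}$, and their product has at most $K^{dJ}=n^{O(1/\log k)}$ elements.
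\end{proof}

\subsection{The encoding}
Each variable has a {\em domain}:
\begin{itemize}
\item for a program variable, it is $\R^d$;
\item for $\mathsf y(q,s)$, it is $B(Mq,\ \rho M+sS^6)$;
\item for a variable $\mathsf a(q,g,i,j)$ of index $t$, it is $B(M(q-\rho g),\ M/4-tS^6)$.
\end{itemize}
Note that $IS^6\le M/100$. The {\em sphere} of a data or work variable is the boundary of its domain.

\begin{lem}\label{lem:domains}
\begin{enumerate}
\item If $\alpha$ is a work variable, then the domain of each argument of its equation contains the $r$-neighborhood of the domain of $\alpha$.
\item Let $p$ be within $r$ of the sphere of $\mathsf y(q,s)$, and let $v$ be the direction of $Mq-p$. If $g\in G$ and $|v-g|\le1/(10\rho)$, then the domain of $\mathsf a(q,g,\Theta,s)$ contains $B(p,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The claim is trivial for program variables. An argument that is a work variable has the same center as $\alpha$ and a smaller index, and $S^6>r$. For an argument $\mathsf y(q+f,s)$ with $f\in F_{k+1}(g)$, we have $|f|^2\le\rho$ and $\langle f,g\rangle\le-1$, so
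\[|f+\rho g|^2\le\rho^2-2\rho+\rho\le(\rho-1/2)^2 .\]
Its domain therefore contains $B(M(q-\rho g),M/2)$.

(2) Since $p=Mq-|Mq-p|v$, its distance to $M(q-\rho g)$ is at most $r+M/100+M/10$. The domain in question has radius at least $M/4-M/100$.
\end{proof}

The {\em walls} of a variable $\alpha$ are its own sphere, if it has one, and the spheres of the variables that have $\alpha$ as an argument of one of their equations. If $\alpha$ has index $t$, the {\em holes of $\alpha$} are the $t$-holes whose base point is at distance greater than $D$ from every wall of $\alpha$. We say that $\alpha$ is {\em present} at a site $p$ if $p$ lies in the domain of $\alpha$ and in no hole of $\alpha$. Since a hole lies within $D/2$ of its base point,
\begin{equation}\label{eq:wall}
\text{no hole of $\alpha$ comes within $D/2$ of a wall of $\alpha$.}
\end{equation}

\begin{lem}\label{lem:list}
Given a site $p$ with $|p|\le M^2$, one can list in negligible time the variables present at $p$. In particular, their number is negligible.
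\end{lem}

\begin{proof}
Group the variables into {\em families}: the program variables, the data variables with a given $q$, and the work variables with a given $(q,g)$. A variable is determined by its family and its index.

Let $x$ be a rational point with $2^{O(k)}$ digits. Apart from the program variables, only families with $|Mq-x|\le2\rho M$ have a domain within $2D$ of $x$, and there are $2^{O(k)}$ such families. The spheres of one family are concentric and $S^6>4D$ apart. So at most one of them passes within $2D$ of $x$, and binary search finds it. Adding the arguments of the variables found in this way, we list in negligible time the variables with a wall within $2D$ of $x$. The same works with $D$ in place of $2D$.

Suppose that $\alpha$, of index $t$, is present at $p$ and has no wall within $2D$ of $p$. Any $t$-hole containing $p$ would be a hole of $\alpha$. Hence $t$ is in the list of Lemma \ref{lem:hash}, and the family of $\alpha$ is one of the $2^{O(k)}$ families near $p$. Altogether we obtain a negligible list of candidates.

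To test a candidate of index $t$, first check that its domain contains $p$. Then, for each of the $4b+1$ scales, find the $t$-hole containing $p$, if there is one, and apply the second paragraph to its base point.
\end{proof}

We can now define $E$. The word $E(y)_p$ consists of the {\em address} $p\bmod M\in[0,M)^d$, followed by the values of the variables present at $p$, in lexicographic order of their names, followed by zeros. Addresses and values are written with binary codes of fixed length. Since $\Lambda(Mq)\in L\Z^d$, translation by $Mq$ carries the domain, walls and holes of each variable to those of the variable translated by $q$, program variables being fixed. So, by Lemma \ref{lem:list}, the word fits in $n_k$ bits for every $p$, and (E1) holds. We let $V$ be the set of sites at which no variable is present.

The next lemma is the heart of the construction.

\begin{lem}\label{lem:predict}
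Let $w\in W$ and let $\alpha$ be present at $p$. There is $f\in F_k(w)$ such that either $\alpha$ is present at $p+f$, or all the arguments of one equation of $\alpha$ are present at $p+f$.
\end{lem}

\begin{proof}
Assume first that the domain of $\alpha$ contains $B(p,r)$. By Lemma \ref{lem:separated}, at most one maximal hole of $\alpha$ meets $B(p,r)$. If there is none, any $f\in F_k(w)$ will do. Otherwise $p$ violates one of the inequalities $\langle\ell_i,x\rangle\le c_i$ that define this hole. By \eqref{eq:hyp} and Lemma \ref{lem:step}, there is $f\in F_k(w)$ with $\langle f,\ell_i\rangle>0$. Then $p+f$ violates the same inequality, so $\alpha$ is present at $p+f$.

In the remaining case $p$ is within $r$ of the sphere of $\alpha$. This sphere is a wall of $\alpha$ and of all its arguments. By \eqref{eq:wall}, each of these variables is present at every site of $B(p,r)$ that lies in its domain. If $\alpha$ is a work variable, Lemma \ref{lem:domains}(1) shows that any $f\in F_k(w)$ will do.

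Finally let $\alpha=\mathsf y(q,s)$, and let $v$ be the direction of $Mq-p$. If $|v-w|\ge2^{-k}$, Lemma \ref{lem:step} gives $f\in F_k(w)$ with $\langle f,v\rangle\ge1$. Then
\[|Mq-p-f|^2\le|Mq-p|^2-2|Mq-p|+r^2\le|Mq-p|^2,\]
so $\alpha$ is present at $p+f$. If $|v-w|<2^{-k}$, choose $g\in\cQ_k$ with $|g-v|\le1/(10\rho)$. Then $|g-w|\le2^{1-k}$, so $g\in G$ by \eqref{eq:hyp}. By Lemma \ref{lem:domains}(2), the argument $\mathsf a(q,g,\Theta,s)$ is present at $p+f$ for every $f\in F_k(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheese}]
We have already checked (E1).

\smallskip
{\em Property} (E5). Consider the following algorithm $\cA$, whose input is $(k,\ell,G)$, some padding, and a view at an unknown site $p$. It reads one address in the view and deduces $p\bmod M$. By translation invariance, it may proceed as if $p\in[0,M)^d$. It lists the variables present at $p$ and at each visible site, and reads the values of the latter. For each variable present at $p$, it copies the value if the variable is visible, and otherwise evaluates an equation of this variable whose arguments are all visible. It outputs the resulting word of $A_k$.

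By Lemma \ref{lem:list}, this takes time $n_k\cdot n^{o(1)}\le n_k^2$, which corresponds to fewer than $n_k^{3c}$ steps of $\cU$. Let $\pi'$ consist of $[\cA]$, a self-delimiting description of $(k,\ell,G)$, and zeros. It does not depend on $\pi$.

Under either hypothesis of (E5), all the equations of all the variables present in $B(p,r)$ hold. Indeed, if $\mathsf y(q,s)$ is present there, then $|q-p/M|\le2\rho$. By Lemma \ref{lem:predict}, the algorithm therefore returns $E(y)_p$ on the $w$-view of $E(y)$ at $p$, for each $w\in W$.

\smallskip
{\em Property} (E3). The first assertion is clear. Call a site {\em calm} if it is at distance greater than $3D$ from all spheres. Modulo $M\Z^d$ there are $n^{O(1)}$ spheres, and $O(D(\rho M)^{d-1})$ sites lie within $3D$ of each. So the proportion of sites that are not calm is at most $n^{O(1)}D/M=o(1)$.

The points $x\in\R^d$ with $\Lambda x\in L\Z^d+[L/K+S,2L/K-S]^d$ have density $K^{-d}-o(1)$. Rounding them to the nearest site, we see that a proportion at least $K^{-d}/2$ of the sites $p$ are calm and satisfy $\Lambda p\in La+[L/K,2L/K]^d$ for some $a\in\Z^d$. For such a $p$, any $x\in B(p,n_k)$ and any index $t$, the coordinates of $\Lambda x-\tau_t-La$ lie in $[L/K-2S,2L/K+2S]$. Hence $B(p,n_k)\subseteq\Delta(t,L,a)$. As $p$ is calm, this is a hole of every variable of index $t$. So $B(p,n_k)$ is void.

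\smallskip
{\em Property} (E4). Take a calm site $p_0\in[0,M)^d$, and $a\in\Z^d$ with $\Lambda p_0\in La+[0,L)^d$. For each $t$, the base point of $\Delta(t,L,a)$ is within $D$ of $p_0$, so this is a hole of every variable of index $t$. Put $h=S^2$ and define $z$ by
\[\Lambda z=La+(2S,L/K,\dots,L/K).\]
Let $x\in z+(H_{\hat\ell_1}\cap B(0,S^3))$ and $\xi=\Lambda x-\tau_t-La$. Then $R\le S\le\xi_1\le2kS^3$, and $|\xi_i-L/K|\le2kS^3$ for $i\ge2$. Hence $x\in\Delta(t,L,a)$ for all $t$. Since $n_kh\le S^3$, the half-ball in (E4) is void.

Now fix $1\le s\le n$. Moving from $z$ in the direction $\hat\ell_1$ by at most $2S$, we reach a point $x$ where the first coordinate of $\Lambda x-\tau_s-La$ equals $R/2$. At a nearest site $p\in B(z,h)$, this coordinate lies in $[0,R)$. In an $s$-hole of scale $\lambda$, on the other hand, the same coordinate is congruent modulo $\lambda$ to a number in $[R,\lambda-R]$. So $p$ lies in no $s$-hole. As $|p|\le\rho M$, the variable $\mathsf y(0,s)$ is present at $p$. Thus the restriction of $E(y)$ to $B(z,h)$ determines $y_0$.

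\smallskip
{\em Property} (E2). The second assertion follows from (E1) and the last paragraph, since $B(z,h)\subseteq B(0,2\rho M)$. For the first, Lemma \ref{lem:domains}(1) shows that the value of a variable present at $p$ depends only on $\pi$ and on data variables $\mathsf y(q,s)$ whose domain contains $p$. These satisfy $|q-p/M|\le2\rho$.
\end{proof}

\section{Realization by Toeplitz subshifts}\label{sec:toeplitz}

Fix a closed set $N\subseteq\Sph$ with $0\in\conv(N)$. We apply the Swiss cheese theorem at every large level, with parameters chosen as follows.

\begin{defi}
A schedule for $N$ consists of closed sets $N_k\subseteq\Sph$ and frames $\ell^k$, defined for all large $k$, such that
\begin{itemize}
\item $N_{k+1}\subseteq N_k$ and $\bigcap_kN_k=N$;
\item $\ell^k$ has size at most $k$ and its directions lie in $N_k$;
\item every point of $N$ is a subsequential limit of $(\hat\ell^k_1)_k$.
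\end{itemize}
\end{defi}

Schedules exist. Take a sequence $(v_j)$ in $N$ that has every point of $N$ as a subsequential limit. Pair the closed $1/j$-neighborhood of $N$ with the frame given by Lemma \ref{lem:frame} for $v_j$ and $\epsilon=1/j$. Then repeat each pair enough times for the bound on the size to hold.

Given a schedule, set
\[W_k=\{w\in\Sph:\dist(w,N_k)\ge2^{2-k}\},\qquad G_k=W_{k+1}\cap\cQ_k .\]
The sets $W_k$ increase to $\Sph\setminus N$, and $(\ell^k,G_k,W_k)$ satisfies \eqref{eq:hyp}. Fix a large $k_0$. For $k\ge k_0$, let $M_k$ and $\pi_k$ be the integer $M$ and the program $\pi'$ of Theorem \ref{thm:cheese}. Once all the $\pi_k$ are defined, let $E_k$ be the map that the theorem associates with $\pi=\pi_{k+1}$.

A configuration of level $k$ is called {\em correct} at a site if it is $(W_k,\pi_k)$-correct there. Let $Y_k$ be the subshift of configurations that are correct everywhere. Since $G_k\subseteq W_{k+1}$, property (E5) gives $E_k(Y_{k+1})\subseteq Y_k$. Put
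\[E^k=E_{k_0}\circ\dots\circ E_{k-1},\qquad P_k=M_{k_0}\cdots M_{k-1},\qquad\gamma_k=2(\rho_{k_0}+\dots+\rho_{k-1}),\]
\[X_k=\bigcup_{p\in[0,P_k)^d\cap\Z^d}\sigma^pE^k(Y_k),\qquad X=\bigcap_{k\ge k_0}X_k .\]
By (E1) and (E2), the $X_k$ form a decreasing sequence of subshifts. We take $k_0$ so large that $\gamma_k+r_k+d+1\le n_k/4$ for all $k\ge k_0$. By induction from (E2),
\begin{equation}\label{eq:local}
\begin{aligned}
&E^k(y)_p\text{ is determined by the restriction of $y$ to }B(p/P_k,\gamma_k),\\
&y_q\text{ is determined by the restriction of $E^k(y)$ to }B(P_kq,\gamma_kP_k).
\end{aligned}
\end{equation}

The proof of the next proposition uses nothing about the programs and the maps $E_k$ beyond (E1)--(E5) with $(\pi,\pi')=(\pi_{k+1},\pi_k)$. This will matter in Section \ref{sec:SFT}.

\begin{prop}\label{prop:tower}
\begin{enumerate}
\item $X$ is nonempty.
\item $\ND(Z)=N$ for every nonempty subshift $Z\subseteq X$.
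\item There is a factor map from $X$ onto the odometer $\varprojlim\Z^d/P_k\Z^d$ such that Haar almost every fiber is a single point.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Nonemptiness.} By (E3) and (E5), any configuration in the image of $E_k$ is correct on some ball of radius $n_k/2$. Let $k_0\le j<k$. If a configuration of level $j+1$ is correct on a ball of radius $n_k/2$, then by (E5) its image under $E_j$ is correct on a ball of radius $M_j(n_k/2-2\rho_j)\ge n_k/2$. So at each level $j$ there are configurations that are correct on arbitrarily large balls. By compactness $Y_j\ne\emptyset$ for all $j$, and hence $X\ne\emptyset$.

\smallskip
{\em The inclusion $\ND(X)\subseteq N$.} Write a site $p\in[0,P_k)^d$ as $\sum_{k_0\le j<k}P_j\omega_j$ with digits $\omega_j\in[0,M_j)^d\cap\Z^d$. By (E1),
\[\sigma^p\circ E^k=(\sigma^{\omega_{k_0}}\circ E_{k_0})\circ\dots\circ(\sigma^{\omega_{k-1}}\circ E_{k-1}).\]
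If $\sigma^{\omega_j}E_j(y)$ and $\sigma^{\omega'_j}E_j(y')$ agree on a translate of $H_w$, then $\omega_j=\omega_j'$ by (E1), and $y$ and $y'$ agree on a translate of $H_w$ by (E2). By induction, for sites $p,p'\in[0,P_k)^d$,
\begin{equation}\label{eq:decode}
\begin{gathered}
\text{if $\sigma^pE^k(y)$ and $\sigma^{p'}E^k(y')$ agree on a translate of $H_w$,}\\
\text{then $p=p'$, and $y$ and $y'$ agree on a translate of $H_w$.}
\end{gathered}
\end{equation}
If $w\notin N$, choose $k$ with $w\in W_k$. Then $w\notin\ND(Y_k)$, so $w\notin\ND(X)$ by \eqref{eq:decode}.

\smallskip
{\em The inclusion $N\subseteq\ND(Z)$.} Suppose that $v\in N\setminus\ND(Z)$. By Lemma \ref{lem:code}, some finite set $F\subseteq H_v\cap\Z^d$ codes the origin in $Z$. There is $\eta>0$ such that $\langle f,u\rangle\le-\eta|f|$ for all $f\in F$ and all $u$ close to $v$. By the definition of a schedule, this holds with $u=\hat\ell^k_1$ for arbitrarily large $k$. Fix such a $k$.

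Since $Z\subseteq X_{k+2}$, it contains a configuration $x=E^{k+1}(y)$ with $y$ in the image of $E_{k+1}$. Let $y'=\sigma^{e_1}y$. Then $x'=E^{k+1}(y')$ is a shift of $x$, so it lies in $Z$, and $y_0\ne y'_0$ by (E1). Let $z$ and $h$ be given by (E4) at level $k$. The configurations $E_k(y)$ and $E_k(y')$ differ somewhere in $B(z,h)$, and by (E3) they agree on $z+(H_u\cap B(0,n_kh))$. Put $z'=P_kz$ and $h'=P_kh$. As $\gamma_k\le h$, it follows from \eqref{eq:local} that $x$ and $x'$ differ at some site $p_0\in B(z',2h')$, and that they agree at every site $p$ with
\begin{equation}\label{eq:zone}
\langle p-z',u\rangle<-h'\qquad\text{and}\qquad|p-z'|\le(n_k-1)h'.
\end{equation}
Because $F$ codes the origin, we can choose inductively sites $p_{i+1}\in p_i+F$ at which $x$ and $x'$ differ. They satisfy $\langle p_i-p_0,u\rangle\le-\eta\max\{i,|p_i-p_0|\}$, so they go to infinity. For the first $i$ with $|p_i-p_0|>3h'/\eta$, we have
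\[\langle p_i-z',u\rangle<-h'\qquad\text{and}\qquad|p_i-z'|\le(3/\eta+2)h'+\max_{f\in F}|f|.\]
If $k$ is large enough, then $p_i$ satisfies \eqref{eq:zone}, a contradiction. This proves (2).

\smallskip
{\em The odometer.} By \eqref{eq:decode}, the compact sets $\sigma^pE^k(Y_k)$ that make up $X_k$ are pairwise disjoint. Recording $p$ for each $k$ defines a continuous equivariant map from $X$ to the odometer. It is onto because the odometer is minimal. A point of the odometer is a sequence of digits $\omega=(\omega_j)_{j\ge k_0}$, and under Haar measure these digits are independent and uniform. By (E3) and the Borel--Cantelli lemma, for almost every $\omega$ there are infinitely many $k$ such that $B(\omega_k,n_k)$ is void at level $k$.

Take such a $k$, and let $x$ lie in the fiber of $\omega$. Then $x=\sigma^pE^k(E_k(y))$ for some $y$, where $p=\sum_{j\le k}P_j\omega_j$ satisfies $|p/P_k-\omega_k|\le\sqrt d$. By \eqref{eq:local}, the restriction of $x$ to $B(0,P_k)$ is determined by $p$ and the restriction of $E_k(y)$ to $B(\omega_k,n_k)$. The latter does not depend on $y$. Since $P_k\to\infty$, the fiber is a single point.
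\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) is Theorem \ref{thm:DMP}. Assume (2), and let $Z$ be a minimal subshift of the subshift $X$ built above. By Proposition \ref{prop:tower}, $\ND(Z)=N$ and $Z$ is a regular Toeplitz subshift. The action on $Z$ is free because the action on the odometer is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
The set $N$ of all unit normals to the given hyperplanes is nonempty, closed and symmetric, so $0\in\conv(N)$. Apply Theorem \ref{thm:main}. The resulting subshift is uniquely ergodic, since every invariant measure projects to Haar measure and almost every fiber is a single point.
\end{proof}

\section{Realization by subshifts of finite type}\label{sec:SFT}

Each $Y_k$ above is of finite type, but it may contain configurations that encode nothing, or that encode the wrong program. To prove Theorem \ref{thm:SFT} we make the programs reject such configurations. We first show that they can be detected locally.

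We return to the notation of Section \ref{sec:cheese}. Call a configuration of $A_k^{\Z^d}$ {\em $\pi$-valid} at a site $p$ if the following conditions hold.
\begin{itemize}
\item Each symbol in $B(p,2d)$ consists of an address, a value for each variable present at that address, and zeros.
\item For $|f|\le2d$, the address at $p+f$ is the address at $p$ plus $f$ modulo $M$, and every variable present at both sites has the same value at both.
\item The program variables present at $p$ agree with $\pi$, and every equation whose variables are all present at $p$ is satisfied.
\end{itemize}
Here the variables are named as if $p$ were equal to its address.

\begin{lem}\label{lem:valid}
A configuration that is $\pi$-valid everywhere is a shift of $E(y)$ for some $y$ that is $(G,\pi)$-correct everywhere.
\end{lem}

\begin{proof}
After a shift, we may assume that the address at each site $p$ is $p\bmod M$. Fix a variable $\alpha$. We claim that the sites where $\alpha$ is present form a nonempty set that is connected by steps of length at most $2d$.

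Let $C$ be the set of points of the domain of $\alpha$ at distance at least $\sqrt d$ from its sphere and from its holes. By Lemma \ref{lem:separated} and \eqref{eq:wall}, $C$ is obtained from a ball, or from $\R^d$, by deleting the interiors of a locally finite family of disjoint convex bodies that lie in its interior. Since $d\ge2$, the boundary of a convex body is path connected. So $C$ is path connected: follow a segment, and go around each body that it crosses. The variable $\alpha$ is present at every site within $\sqrt d/2$ of $C$, and every site where it is present lies within $\sqrt d$ of $C$. Rounding paths in $C$ to the nearest sites proves the claim.

So the configuration gives one value to each variable, and the program variables spell $\pi$. It remains to see that the variables of each equation are all present at some common site. For the equation of a work variable, take a site of its domain within $r$ of its sphere, and apply \eqref{eq:wall} and Lemma \ref{lem:domains}(1). For the equation $\mathsf y(q,s)=\mathsf a(q,g,\Theta,s)$, take a site of the domain of $\mathsf y(q,s)$ within $r$ of $Mq-(\rho M+sS^6)g$, and apply \eqref{eq:wall} and Lemma \ref{lem:domains}(2). Thus all equations hold, and the data variables define the required $y$.
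\end{proof}

\begin{lem}\label{lem:effective}
If $N$ is effectively closed and $0\in\conv(N)$, then $N$ has a schedule for which $\ell^k$ and $G_k$ are computable from $k$ in time $2^{O(k)}$.
\end{lem}

\begin{proof}
Let $N'_i\supseteq N$ be the sphere minus the balls enumerated during the first $i$ steps, and let $N''_i$ be its closed $1/i$-neighborhood in $\Sph$. These sets are semialgebraic, and the $N_i''$ decrease to $N$. By Lemma \ref{lem:frame} and compactness, there is a finite list of frames with directions in $N''_i$ such that each point of $N'_i$ is at distance less than $1/i$ from the direction $\hat\ell_1$ of one of them. The first-order theory of the real field has effective quantifier elimination \cite{T}. So such a list can be found by exhaustive search, and one can compute a quantifier-free formula in $(w,\epsilon)$ expressing $\dist(w,N''_i)\ge\epsilon$.

Consider an algorithm that prints, for $i=1,2,\dots$, each frame of the $i$-th list paired with the $i$-th formula, with all integers written in unary. Let $(\ell^k,N_k)$ correspond to the last pair completed after $k$ steps. The frame $\ell^k$ has size at most $k$, and every pair is used for some $k$, so this is a schedule. To compute $G_k$, we evaluate a formula of length at most $k+1$ at the points of $\cQ_k$, with $\epsilon=2^{1-k}$. This takes time $2^{O(k)}$.
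\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SFT}]
Let $X$ be an infinite subshift of finite type. By Theorem \ref{thm:DMP}, $0\in\conv(\ND(X))$. Effective closedness is proved as for lines in \cite{Z}. By compactness, a finite set $F$ codes the origin if and only if there is a ball containing $F\cup\{0\}$ on which any two locally admissible patterns that agree on $F$ agree at $0$. So these sets $F$ can be enumerated. By Lemma \ref{lem:code}, the open cones $\{v:\langle f,v\rangle<0\text{ for all }f\in F\}$ cover exactly the complement of $\ND(X)$ in the sphere. It remains to enumerate the rational balls contained in these cones.

Conversely, let $N$ be effectively closed with $0\in\conv(N)$. If $N=\Sph$, take the full shift on two symbols. Otherwise use the schedule of Lemma \ref{lem:effective}. For large $k$ the set $W_k$ contains a fixed spherical cap, so $G_k\ne\emptyset$.

For a binary word $\beta$ and large $k$, let $\pi(\beta,k)$ be the program of level $k$ made of $\beta$, a self-delimiting description of $(\beta,k)$, and zeros. Let $\cB$ be the algorithm that does the following on input $(\beta,k)$, padding, and a view of level $k$.
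\begin{enumerate}
\item It computes $\ell^k$ and $G_k$.
\item It finds the lexicographically first site $f_0$ such that all sites of $B(f_0,2d)$ are visible. For large $k$ such a site exists in every window $F_k(w)$, for instance near $-r_kw/2$.
\item It tests whether the view is $\pi(\beta,k+1)$-valid at $f_0$. If not, it outputs $\#$. Otherwise it proceeds like the algorithm $\cA$ in the proof of Theorem \ref{thm:cheese}.
\end{enumerate}
The test needs only a negligible number of bits of $\pi(\beta,k+1)$, so this word is never written out. By Lemma \ref{lem:list}, the test takes time $n_k^{1+o(1)}$ on any view. Now put $\pi_k=\pi([\cB],k)$, take $k_0$ large, and let $E_k$ be the map of Theorem \ref{thm:cheese} associated with $\pi=\pi_{k+1}$. Thus $\pi_k$ tests $\pi_{k+1}$-validity.

Under either hypothesis of (E5), all equations of the variables present in $B(p,r_k)$ hold, so the views of $E_k(y)$ at $p$ pass the test. Hence (E5) holds with $(\pi,\pi')=(\pi_{k+1},\pi_k)$. Define $Y_k$ and $X$ as in Section \ref{sec:toeplitz}, using these programs. By Proposition \ref{prop:tower}, $X$ is infinite and $\ND(X)=N$.

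It remains to show that $X$ is of finite type. Let $Y'_k$ be the set of configurations that are $(G_{k-1},\pi_k)$-correct everywhere, so that $Y_k\subseteq Y'_k$. Let $x\in Y'_k$ and fix $g\in G_{k-1}$. The $g$-view of $x$ at each site $p$ must pass the test, and $f_0$ does not depend on $p$. So $x$ is $\pi_{k+1}$-valid everywhere. By Lemma \ref{lem:valid} and (E5),
\[Y_k\subseteq Y'_k\subseteq\bigcup_{p\in\Z^d}\sigma^pE_k(Y'_{k+1})\subseteq Y_k\qquad\text{for all }k\ge k_0 .\]
Therefore $Y_k=\bigcup_p\sigma^pE_k(Y_{k+1})$, and so $X_{k+1}=X_k$, for all $k\ge k_0$. We conclude that $X=Y_{k_0}$, which is of finite type.
\end{proof}

When $N\ne\Sph$, Proposition \ref{prop:tower} also shows that this subshift of finite type is uniquely ergodic and that $\Z^d$ acts freely on it. We do not claim that it is minimal, and its odometer factor rules out weak mixing. This leaves the following question.

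\begin{ques}
Which subsets of $\Sph$ are the sets of nondeterministic vectors of minimal subshifts of finite type? Which are those of topologically mixing systems?
\end{ques}

\end{document}
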